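\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\map}{\mathbf{m}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\oE}{\vec{\mathcal{E}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\dia}{\diamondsuit}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Radius and profile of rooted planar maps]{Radius and profile of rooted planar maps without conditioning on positive labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miermont \& Weill on the radius and the profile of large rooted Boltzmann maps with faces of arbitrary degrees. We show that the root vertex can be coupled with a uniform vertex so that their distance exceeds $r$ with probability $O(r^{-1/3})$, uniformly in the size $n\geq r$ of the map. This reduces the theorem to Miermont's earlier result for pointed maps. The reduction uses only the shape of the tree that codes the map, and never its labels.
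\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the limit theorem of Miermont \& Weill \cite{MW} for distances from the root vertex in a large Boltzmann planar map. Results of this kind began with quadrangulations \cite{ChS,LG}, and were extended to Boltzmann maps in two stages. Distances from a uniformly chosen vertex came first, in \cite{MM} for bipartite maps and in \cite{Mi2} for general ones, since they can be read from a Galton-Watson tree with unconstrained labels. Distances from the root vertex came next, in \cite{We} and \cite{MW} respectively.

In that second stage the labels are conditioned to be positive, an event whose probability has order $1/n$. To handle it, the proof in \cite{MW} develops a re-rooting identity for four-type spatial trees, upper and lower bounds for the probability of positivity, and a spatial Markov property. It then adapts the long argument of \cite{LG} to obtain convergence to the conditioned Brownian snake.

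Our aim is to replace the whole second stage by an elementary estimate. Given the map, the root vertex is chosen proportionally to its degree. The radius and the profile are Lipschitz functions of the vertex from which they are measured. So it is enough to show that a slowly varying function has nearly the same average under the degree-biased measure and under the uniform measure. To do so, we cut the coding tree into one block per vertex of the map. Blocks that are close in depth-first order are on average close in the map, and by the law of large numbers $L$ successive blocks carry a number of edges nearly proportional to $L$.

Several ideas come from earlier work. Resampling the root edge is a familiar device, see for instance \cite[Section 8]{LGgeo}. The closest precedent for our estimate is due to Addario-Berry \& Wen \cite[Section 5]{AW}. They compare the same two measures, by a deterministic argument which is specific to quadrangulations (as noted in \cite{FS}), and they also average exchangeable masses over small sets; see \cite[Section 6]{F} for a later version. The reduction of a multitype tree to a single type is taken from \cite{Mi1}, and the way we combine the cycle lemma with the local limit theorem is standard. In work on the Brownian map, vertices are usually moved by means of the modulus of continuity of the label process. For non-bipartite maps this control is supplied by the symmetrization theorem of Addario-Berry \& Albenque \cite{AA}. We need neither that theorem nor the Brownian map, because we bound distances by walking along faces.

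Apart from textbook facts, we import two results, both older than \cite{MW}: the Galton-Watson description of the Bouttier-Di Francesco-Guitter tree (Proposition \ref{GW}), and the theorem for pointed maps (Theorem \ref{pointed}), which says nothing about the radius or the profile seen from the root. No result of \cite{MW,LG,We} is used.

\section{Preliminaries}

\subsection{Boltzmann distributions}\label{sec:boltz}

For a planar map $\map$, let $\V$ be its vertex set, $d$ its graph distance and $\oE$ its set of oriented edges. An element $e$ of $\oE$ goes from $e_-$ to $e_+$. A map is \emph{rooted} if some $e\in\oE$ is distinguished, and then $o=e_-$ is its root vertex. It is \emph{pointed} if a vertex $\tau$ is distinguished. In a pointed map, an oriented edge $e$ is \emph{positive} if $d(\tau,e_+)=d(\tau,e_-)+1$. A rooted pointed map is positive if its root edge is. By convention the map with no edge is positive and has weight $1$.

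Fix nonnegative weights $\q=(q_i,i\geq1)$, with $q_{2\kappa+1}>0$ for some $\kappa\geq1$. The weight $W_\q(\map)$ is the product of $q_{\deg f}$ over the faces $f$ of $\map$. Assume that the total weight $Z$ of rooted pointed maps is finite. Let $Z^+$ be the total weight of the positive ones, and $Z^\dia=(Z-2Z^++1)^{1/2}$. Introduce the series
\begin{align*}
f^\bullet(x,y)&=\sum_{k,k'\geq0}\frac{(2k+k'+1)!}{(k+1)!\,k!\,k'!}\,q_{2k+k'+2}\,x^ky^{k'},\\
f^\dia(x,y)&=\sum_{k,k'\geq0}\frac{(2k+k')!}{k!\,k!\,k'!}\,q_{2k+k'+1}\,x^ky^{k'}.
\end{align*}
At the point $(Z^+,Z^\dia)$ one has $f^\bullet=1-1/Z^+$ and $f^\dia=Z^\dia$, by \cite[Proposition 1]{Mi2}. As in \cite{Mi2,MW}, we call $\q$ \emph{regular critical} if $f^\bullet(Z^++\varepsilon,Z^\dia+\varepsilon)<\infty$ for some $\varepsilon>0$, and if the matrix
\begin{equation}\label{crit}
\begin{pmatrix}
0&0&Z^+-1\\
x\,\partial_xf^\dia/f^\dia&y\,\partial_yf^\dia/f^\dia&0\\
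x\,\partial_xf^\bullet/f^\bullet&y\,\partial_yf^\bullet/f^\bullet&0
\end{pmatrix},\qquad(x,y)=(Z^+,Z^\dia),
\end{equation}
has spectral radius $1$. This is assumed throughout.

Normalizing $W_\q$ gives a probability measure $\B^r_\q$ on rooted maps, and a probability measure $\B^+_\q$ on positive rooted pointed maps. The integer $n\geq3$ is always restricted to values for which some map with $n$ vertices has positive weight. Let $\P_n$ be the probability measure proportional to $W_\q$ on all rooted pointed maps with $n$ vertices, and set
$$\P_n^+=\P_n(\,\cdot\mid\text{the root edge is positive})=\B_\q^+(\,\cdot\mid\#\V=n).$$
A rooted map has no nontrivial automorphism. Hence under $\P_n$ the rooted map has law $\B^r_\q(\,\cdot\mid\#\V=n)$, and given the rooted map, $\tau$ is uniform on $\V$.

\subsection{The Brownian snake}

Let $\mathbf{b}$ be a normalized Brownian excursion. Given $\mathbf b$, let $(\w(t),0\leq t\leq1)$ be the continuous centered Gaussian process whose covariance at times $t\leq t'$ is $\inf_{[t,t']}\mathbf{b}$. The pair $(\mathbf b,\w)$ is the Brownian snake started from $0$. It appears here only to describe the limits.

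\subsection{Statement of the main result}

For a map with $n$ vertices and $v\in\V$, the radius and the rescaled profile seen from $v$ are
$$\mathcal R(v)=\max_{a\in\V}d(v,a),\qquad
\lambda^{(n)}_v=\frac1n\sum_{a\in\V}\delta_{n^{-1/4}d(v,a)}.$$
Probability measures on $\R_+$ carry the weak topology. The following is the main theorem of \cite{MW}.

\begin{theorem}\label{main}
For every regular critical $\q$ there is a constant ${\rm C}_\q>0$ such that, under $\B^r_\q(\,\cdot\mid\#\V=n)$, the following convergences in distribution hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] $n^{-1/4}\mathcal R(o)$ converges to ${\rm C}_\q(\sup\w-\inf\w)$.
\item[(ii)] $\lambda^{(n)}_o$ converges to the random probability measure $\mathcal I$ given by
$$\langle\mathcal I,g\rangle=\int_0^1g\big({\rm C}_\q(\w(t)-\inf\w)\big)\,{\rm d}t.$$
\item[(iii)] If $a$ is a uniformly chosen vertex, $n^{-1/4}d(o,a)$ converges to ${\rm C}_\q\sup\w$.
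\end{enumerate}
\end{theorem}

Our starting point is the result of the first stage.

\begin{theorem}[{\cite[Theorem 1]{Mi2}}]\label{pointed}
For every regular critical $\q$ there is a constant ${\rm C}_\q>0$ such that {\rm (i)--(iii)} hold under $\P_n$ with the distinguished vertex $\tau$ in place of $o$.
\end{theorem}

Up to a common additive constant, distances from $\tau$ are the labels of the coding tree. Theorem \ref{pointed} is thus the translation into maps of the invariance principle for unconstrained labels \cite[Theorems 2 and 4]{Mi1}, which \cite{MW} also takes as an input; see Remark \ref{rem}.

\subsection{The tree of a pointed map}\label{sec:tree}

We recall the construction of Bouttier, Di Francesco \& Guitter \cite{BdFG}, leaving out the labels. Take a positive rooted pointed map with at least one edge, and call an edge \emph{level} if its two ends are equally far from $\tau$. Put a new point inside each face and at the middle of each level edge. Then walk clockwise around each face. At each step towards $\tau$, join the point of the face to the vertex being left. At each step along a level edge, join it to the middle of that edge.

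By \cite{BdFG}, the new edges form a plane tree $\tr$ on the new points and $\V\setminus\{\tau\}$. It is rooted at the endpoint of the root edge. Vertices of the map have type $1$ and level edges have type $2$. A face has type $3$ if its parent has type $1$, and type $4$ if its parent has type $2$. The map with no edge corresponds to the one-vertex tree. Two properties are visible from the construction.
\begin{enumerate}
\item[(a)] Each edge of $\tr$ joins a face to a vertex or to an edge of its boundary.
\item[(b)] A face with $k$ children of type $1$ and $k'$ children of type $2$ has degree $2k+k'+2$ if its type is $3$, and $2k+k'+1$ if its type is $4$.
\end{enumerate}

\begin{proposition}[{\cite[Proposition 3]{Mi2}}]\label{GW}
Under $\B_\q^+$, $\tr$ is a four-type Galton-Watson tree with a root of type $1$ and uniformly ordered children. An individual of type $1$ has $k$ children, all of type $3$, with probability $(1-1/Z^+)^k/Z^+$. An individual of type $2$ has one child, of type $4$. Individuals of types $3$ and $4$ have only children of types $1$ and $2$, whose numbers have the respective generating functions
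$$\frac{f^\bullet(Z^+x,Z^\dia y)}{f^\bullet(Z^+,Z^\dia)}\qquad\text{and}\qquad
\frac{f^\dia(Z^+x,Z^\dia y)}{f^\dia(Z^+,Z^\dia)}.$$
\end{proposition}

These four offspring laws have finite second moments. Only type $4$ needs a word: comparing coefficients gives $\partial_xf^\dia=\partial_yf^\bullet$ and $f^\dia(0,y)\leq q_1+yf^\bullet(0,y)$, so $f^\dia$ is finite at $(Z^++\varepsilon/2,Z^\dia+\varepsilon/2)$.

Let $\M_{ij}$ be the mean number of children of type $j$ of an individual of type $i$. The matrix $\M$ is irreducible, since $q_{2\kappa+1}>0$ allows the transitions $1\to3\to2\to4\to1$. If $(b_1,b_2,b_3)$ is a nonzero nonnegative vector fixed by \eqref{crit}, then $b=(b_1,b_2,b_3,b_2)$ satisfies $\M b=b$. By the Perron-Frobenius theorem, $b$ is positive and $\M$ has spectral radius $1$. We normalize $b$ by $b_1=1$.

\section{A comparison theorem for the root vertex and a uniform vertex}

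For $g:\V\to\R$, consider the degree-biased average and the uniform average
$$\pi(g)=\frac1{\#\oE}\sum_{e\in\oE}g(e_-),\qquad\nu(g)=\frac1{\#\V}\sum_{v\in\V}g(v).$$
For $r\geq1$, let $\mathcal L_r$ be the set of functions $g:\V\to[0,1]$ such that $|g(u)-g(v)|\leq d(u,v)/r$ for all $u,v$, and set
$$\Delta_r=\sup_{g\in\mathcal L_r}|\pi(g)-\nu(g)|.$$
This quantity depends neither on the root edge nor on $\tau$.

\begin{theorem}\label{compare}
There is a constant $C$, depending only on $\q$, such that $\E_n[\Delta_r]\leq Cr^{-1/3}$ whenever $1\leq r\leq n$.
\end{theorem}

Kantorovich duality for the metric $1\wedge(d/r)$ turns this bound into the coupling announced in the abstract, but we only use the bound itself. We first estimate $\Delta_r$ for a fixed map, and then take expectations.

\subsection{Cutting the tree into blocks}

Fix a positive rooted pointed map with $n$ vertices, and let $N=n-1$. List the vertices of type $1$ of $\tr$ in depth-first order as $v_1,\ldots,v_N$. Indices are read modulo $N$.

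The \emph{block} $\beta_i$ is the subtree of $\tr$ that starts at $v_i$ and stops, along each line of descent, at the next vertex of type $1$. These terminal vertices are called the \emph{successors} of $v_i$. For a block $\beta$, let $\xi(\beta)$ be the number of successors and $s(\beta)$ the sum of the degrees of its faces, as given by (b). We write $\xi_i=\xi(\beta_i)$ and $s_i=s(\beta_i)$. Every face belongs to exactly one block, and (b) shows that $\xi_i\leq s_i$.

For a real function $\varphi$ on blocks and an integer $1\leq L\leq N$, set
$$A_L(\varphi)=\frac1L\sum_{j=1}^N\Big|\sum_{i=j}^{j+L-1}\varphi(\beta_i)\Big|,\qquad
Q=\sum_{i=1}^Ns_i^2.$$

\begin{lemma}\label{det}
For all $\rho>0$, $r\geq1$ and $1\leq L\leq N$,
$$\tfrac12\,\#\oE\,\Delta_r\leq A_L(s-\rho)+(1+2\rho L)\frac Qr+\rho.$$
\end{lemma}

\begin{proof}
Let $H_i$ be the subgraph of the map formed by $v_i$ and the boundaries of the faces of $\beta_i$. By (a), a face of type $3$ in $\beta_i$ is incident to $v_i$, and a face of type $4$ shares an edge with its grandparent, which is a face of $\beta_i$. So $H_i$ is connected. It has at most $s_i$ edges, hence all its vertices lie within distance $s_i$ of $v_i$. By (a) again, these vertices include the successors of $v_i$.

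Joining each $v_i$ to its successors gives a plane tree with depth-first order $v_1,\ldots,v_N$. The tour $v_1,v_2,\ldots,v_N,v_1$ in this tree crosses each edge twice. Therefore
\begin{equation}\label{tour}
\sum_{i=1}^Nd(v_i,v_{i+1})\leq2\sum_{i=1}^N\xi_is_i\leq2Q.
\end{equation}

Let $g\in\mathcal L_r$, write $g_i=g(v_i)$, and put
$$D(g)=\sum_{e\in\oE}g(e_-)-\rho\sum_{v\in\V}g(v).$$
Assign each oriented edge to the block that contains the face on its left. The block $\beta_i$ receives $s_i$ oriented edges, all with their origin in $H_i$. Taking the vertex $\tau$ into account, we get
\begin{equation}\label{move}
\Big|D(g)-\sum_{i=1}^N(s_i-\rho)g_i\Big|\leq\frac Qr+\rho.
\end{equation}

Now let $I=\{j,\ldots,j+L-1\}$. Since $s_i\geq0$, there is a number $\alpha$ between $\min_Ig_i$ and $\max_Ig_i$ such that $\sum_Is_ig_i=\alpha\sum_Is_i$. Then
\begin{align*}
\Big|\sum_{i\in I}(s_i-\rho)g_i\Big|
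&=\Big|\alpha\sum_{i\in I}(s_i-\rho)+\rho\sum_{i\in I}(\alpha-g_i)\Big|\\
&\leq\Big|\sum_{i\in I}(s_i-\rho)\Big|+\frac{\rho L}r\sum_{i\in I}d(v_i,v_{i+1}).
\end{align*}
Each index belongs to $L$ of the $N$ intervals $I$. Summing over $j$, dividing by $L$ and using \eqref{tour}, we obtain
$$\Big|\sum_{i=1}^N(s_i-\rho)g_i\Big|\leq A_L(s-\rho)+\frac{2\rho LQ}r.$$
With \eqref{move}, this bounds $|D(g)|$ by the right-hand side in the lemma, for every $g\in\mathcal L_r$ and in particular for $g=1$. The result follows from the identity
$\#\oE\,(\pi(g)-\nu(g))=D(g)-\nu(g)D(1)$.
\end{proof}

\subsection{Estimates for the blocks}

Under a probability measure $\PP$, let $\beta,\beta_1,\beta_2,\ldots$ be independent copies of the root block of the unconditioned tree of Proposition \ref{GW}. We abbreviate $\xi(\beta)$ and $s(\beta)$ to $\xi$ and $s$. The next lemma is a variant of \cite[Proposition 4]{Mi1}.

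\begin{lemma}\label{moments}
We have $\PP(\xi=0)>0$, $\EE[\xi]=1$ and $\EE[\xi^2]\leq\EE[s^2]<\infty$.
\end{lemma}

\begin{proof}
The root has no child with probability $1/Z^+$, which gives the first claim.

Let $c$ be the first column of $\M$, and let $\M'$ be $\M$ with this column replaced by zeros. A block without its successors is a Galton-Watson tree with mean matrix $\M'$. Since $\M$ is irreducible and $c\neq0$, the spectral radius of $\M'$ is strictly less than that of $\M$, so $\mathsf G=\sum_{h\geq0}(\M')^h$ is finite. Summing over generations gives $\EE[\xi]=(\mathsf Gc)_1$. But $b=\M b=c+\M'b$, so $\mathsf Gc=b$ and $\EE[\xi]=1$.

Start this subcritical tree from type $i$, and let $X_i^h$ be the total degree of the faces in generations $0,\ldots,h-1$. Then $x_i=\sup_h\EE[X_i^h]$ is finite because $\mathsf G$ is. Put $y^h_i=\EE[(X^h_i)^2]$. Let $z_j$ be the number of children of type $j$ of the ancestor, before successors are removed. By (b), the ancestor contributes at most $2z_1+z_2+2$. Given $(z_j)$, the subtrees of its children are independent, so their variances add. Hence
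$$y_i^{h+1}\leq a_i+(\M'y^h)_i,\qquad\text{where }
a_i=\EE\Big[\Big(2z_1+z_2+2+\sum_{j\neq1}z_jx_j\Big)^2\Big]<\infty.$$
As $y^0=0$, we get $y^h\leq\mathsf Ga$ for all $h$. By monotone convergence $\EE[s^2]<\infty$, and we already know that $\xi\leq s$.
\end{proof}

\begin{lemma}\label{windows}
There is a constant $K$, depending only on $\q$, such that for $1\leq L\leq N/2$ and every $\varphi$ with $\EE[\varphi(\beta)]=0$,
$$\E_n^+[A_L(\varphi)]\leq KN\Big(\frac{\EE[\varphi(\beta)^2]}L\Big)^{1/2},\qquad
\E_n^+[Q]\leq KN\,\EE[s^2].$$
\end{lemma}

\begin{proof}
Let $S_j=\xi_1+\cdots+\xi_j$. A tree with $N$ vertices of type $1$ is determined by its list of blocks. The lists that occur are those with $S_j\geq j$ for $j<N$ and $S_N=N-1$. By Proposition \ref{GW}, the probability of the tree is the product of the probabilities of its blocks.

The cycle lemma \cite[Section 6.1]{P} states that if $S_N=N-1$, then exactly one of the $N$ cyclic shifts of the list satisfies $S_j\geq j$ for all $j<N$. Consequently a function of $(\beta_1,\ldots,\beta_N)$ that is invariant under cyclic shifts has the same law under $\P_n^+$ and under $\PP(\,\cdot\mid S_N=N-1)$. This applies to $A_L(\varphi)$ and $Q$. Under the latter measure the blocks are exchangeable, so
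\begin{align*}
\E_n^+[A_L(\varphi)]&=\frac NL\,\EE\Big[\,\Big|\sum_{i=1}^L\varphi(\beta_i)\Big|\ \Big|\ S_N=N-1\Big],\\
\E_n^+[Q]&=N\,\EE[s_1^2\mid S_N=N-1].
\end{align*}

By Lemma \ref{moments}, $\xi$ has mean $1$ and variance $\sigma^2\in(0,\infty)$, and its support contains $0$. Let $h$ be the greatest common divisor of this support. The local limit theorem \cite[\S49]{GK} states that
$$\sup_{k\in h\Z}\Big|\sqrt j\;\PP(S_j=k)-\frac h{\sigma\sqrt{2\pi}}\,e^{-(k-j)^2/(2\sigma^2j)}\Big|\longrightarrow0\qquad(j\to\infty).$$
Our restriction on $n$ ensures that $\PP(S_N=N-1)>0$, and thus that $N-1\in h\Z$. It follows that for some constant $K$,
$$\sup_k\PP(S_{N-L}=k)\leq K\,\PP(S_N=N-1)\qquad\text{whenever }L\leq N/2.$$
By independence, every nonnegative function $F$ of $\beta_1,\ldots,\beta_L$ then satisfies $\EE[F\mid S_N=N-1]\leq K\,\EE[F]$. This gives the bound for $Q$. For $A_L(\varphi)$, use in addition $\EE|\sum_{i\leq L}\varphi(\beta_i)|\leq(L\,\EE[\varphi(\beta)^2])^{1/2}$.
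\end{proof}

\subsection{Proofs of Theorem \ref{compare} and of Theorem \ref{main}}

We use the invariance of $\P_n$ under resampling of the root edge $e$: for every nonnegative function $F$ of a rooted pointed map,
\begin{equation}\label{reroot}
\E_n[F(\map,\tau,e)]=\E_n\Big[\frac1{\#\oE}\sum_{e'\in\oE}F(\map,\tau,e')\Big].
\end{equation}
Indeed, both sides are sums over pointed maps with two distinguished oriented edges, with weights proportional to $W_\q(\map)/\#\oE$. Exchanging the two edges turns one sum into the other.

\begin{proof}[Proof of Theorem \ref{compare}]
Let $P$ be the number of positive oriented edges. Every vertex other than $\tau$ is the endpoint of such an edge, so $P\geq N$. By \eqref{reroot},
$$N\,\E_n[\Delta_r]\leq\E_n[P\Delta_r]
=\E_n\big[\#\oE\,\Delta_r\,\mathbf 1_{\{e\text{ is positive}\}}\big]
\leq\E_n^+\big[\#\oE\,\Delta_r\big].$$
Apply Lemma \ref{det} with $\rho=\EE[s]$, and then Lemma \ref{windows}. For a constant $C'$ depending only on $\q$, and for $1\leq L\leq N/2$, we get
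$$\E_n[\Delta_r]\leq C'\Big(\frac1{\sqrt L}+\frac Lr+\frac1N\Big).$$
If $n\geq11$, the choice $L=\lfloor r^{2/3}\rfloor$ is allowed and gives the theorem. The remaining values of $n$ are covered by $\Delta_r\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g(v)=g(\map,v)$ be a function of an unrooted map and a vertex, such that $g(\map,\cdot)\in\mathcal L_{n^{1/4}}$ for every map with $n$ vertices. By \eqref{reroot} we have $\E_n[g(o)]=\E_n[\pi(g)]$. Since $\tau$ is uniform, $\E_n[g(\tau)]=\E_n[\nu(g)]$. Theorem \ref{compare} thus yields
\begin{equation}\label{transfer}
\big|\E_n[g(o)]-\E_n[g(\tau)]\big|\leq Cn^{-1/12}.
\end{equation}

Replacing $v$ by $u$ changes each distance $d(v,a)$ by at most $d(u,v)$. Hence $|\mathcal R(u)-\mathcal R(v)|\leq d(u,v)$, and the Prokhorov distance between $\lambda^{(n)}_u$ and $\lambda^{(n)}_v$ is at most $n^{-1/4}d(u,v)$. So \eqref{transfer} applies when $g(v)$ is any of
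$$\Phi\big(n^{-1/4}\mathcal R(v)\big),\qquad\Phi\big(\lambda^{(n)}_v\big),\qquad
\frac1n\sum_{a\in\V}\Phi\big(n^{-1/4}d(v,a)\big),$$
where $\Phi$ is a $1$-Lipschitz function from the relevant metric space to $[0,1]$. Such test functions determine convergence in distribution. The three convergences of Theorem \ref{pointed} therefore remain true under $\P_n$ when $\tau$ is replaced by $o$. Since the rooted map has law $\B^r_\q(\,\cdot\mid\#\V=n)$ under $\P_n$, these are assertions (i), (ii) and (iii).
\end{proof}

\begin{remark}\label{rem}
It would be enough to know Theorem \ref{pointed} under $\P_n^+$, that is, for a single Galton-Watson tree with unconstrained labels. Indeed, by \eqref{reroot} the law of the unrooted pair $(\map,\tau)$ under $\P_n$ has a density proportional to $\#\oE/P$ with respect to its law under $\P_n^+$. The construction of Section \ref{sec:tree} gives $P=\sum_ip(\beta_i)$, where $p(\beta)\leq s(\beta)$ counts the edges of $\beta$ with an end of type $1$. With $\gamma=\EE[s]/\EE[p(\beta)]$ and $L=\lfloor N/2\rfloor$, we have
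$$\big|\#\oE/P-\gamma\big|\leq\frac1N\Big|\sum_{i=1}^N(s-\gamma p)(\beta_i)\Big|\leq\frac1N\,A_L(s-\gamma p).$$
By Lemma \ref{windows}, the two laws are within $O(n^{-1/2})$ in total variation.
\end{remark}

\end{document}
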